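# Local Gibbs sampling by deleting a vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Yin gave perfect local samplers for spin systems with soft constraints and for proper colourings with $q\ge 65\Delta$ colours. We prove both theorems with one recursive rejection sampler. Each recursive call deletes a vertex, so correctness and running time both follow by induction on the number of vertices. The proof is self-contained. For colourings it needs only $q\ge4\Delta$, and it lowers the expected time per queried vertex from $O(\Delta^2q)$ to $O(\Delta)$.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with maximum degree at most $\Delta$, where $\Delta\ge1$ is given. A *spin system* has a probability vector $\lambda_v$ on $[q]$ at each vertex, called its field, and an interaction $A_{uv}(s,c)=A_{vu}(c,s)\in[0,1]$ on each edge. Its Gibbs distribution on $[q]^V$ is
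$$
\mu(\sigma)\ \propto\ \prod_{v\in V}\lambda_v(\sigma_v)\prod_{uv\in E}A_{uv}(\sigma_u,\sigma_v).
$$
A *local sampler* receives $\Lambda\subseteq V$ and outputs an exact sample from the marginal $\mu_\Lambda$, in expected time linear in $|\Lambda|$ and independent of $|V|$.

### Previous results

The main results of Liu, Wang and Yin [LWY, Theorems 1.2 and 1.4] are local samplers for:

- soft systems, where all interactions are at least $1-\frac{1-\delta}{2\Delta}$ for a fixed $\delta>0$, in expected time $O(\Delta\log q\cdot|\Lambda|)$;
- uniform proper colourings with $q\ge65\Delta$, in expected time $O(\Delta^2q\cdot|\Lambda|)$.

Earlier local samplers [AJ, FGWWY] relied on unconditional lower bounds on marginals, which colourings lack. Later applications use the samplers of [LWY] in essentially the same ranges [CCLZ, FYYZ], and I know of no simpler proof or better bound for local sampling on general graphs. *Global* perfect samplers for colourings are known in polynomial expected time for $q\ge(2.5+o(1))\Delta$ [DLYZ], and in expected time $O(\Delta|V|)$ for $q>3.637\Delta+1$ [BH].

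### The theorem

As in [LWY], it takes unit time to read a neighbour or an entry of $\lambda_v$ or $A_{uv}$, to do an arithmetic operation, or to draw a uniform random number. Dictionary operations take constant expected time, by hashing.

Let $\tau$ bound the time for one draw from a field $\lambda_v$. For colourings and two-spin systems, $\tau=O(1)$. In general $\tau=O(\log q)$, by binary search in stored cumulative sums. Some such convention is also implicit in the first bound of [LWY], since with access only to entries, even sampling from a point mass needs $\Omega(q)$ probes.

**Theorem.** *Suppose that one of the following holds.*

- **(S)** *All interactions lie in $[1-\frac1{2\Delta},\,1]$.*
- **(C)** *All fields are uniform, $A_{uv}(s,c)=\mathbf 1[s\ne c]$, and $q\ge4\Delta$.*

*Then there is an algorithm that, given $\Lambda\subseteq V$, outputs an exact sample from $\mu_\Lambda$ in expected time $O((\Delta+\tau)|\Lambda|)$. The implied constant is absolute.*

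This contains both theorems of [LWY]. Case (S) allows $\delta=0$. After rescaling the interactions, it covers the Ising model with arbitrary fields and edge activity $\frac{\Delta-0.5}{\Delta}\le\beta\le\frac{\Delta}{\Delta-0.5}$.

### What is new in the proof

The proof in [LWY] reconstructs a Glauber dynamics started in the infinite past, and justifies this by a limiting argument. For colourings it also uses:

- an adaptive grand coupling, which keeps partial answers about the same update consistent;
- a Bernoulli factory for division, built from factories for subtraction and for linear functions;
- a three-term potential function, with an optional stopping argument.

We need none of these. Our recursive calls concern smaller graphs and use fresh randomness, so their answers need not be consistent with each other. Division is replaced by one observation. Suppose that each round of a rejection sampler accepts with an unknown probability $\bar a$, and accepts *without making a recursive call* with a known probability $\theta$. Then the final round is of this second kind with probability exactly $\theta/\bar a$. Thus the sampler itself supplies the reciprocal of its normalising constant.

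The other ideas are borrowed. Deleting a vertex and restoring its edges one at a time comes from Weitz [W] and Gamarnik and Katz [GK]. Lazy recursive sampling of marginals is due to Anand and Jerrum [AJ]. From [LWY] we keep the ideas of consulting each neighbour only with probability $O(1/\Delta)$, and of asking only whether it has one given colour. Obtaining a ratio from the way a loop ends is the principle of the Bernoulli race [DHKN]. No result of these papers is used below.

## 2. Deleting a vertex

An *instance* $I$ consists of a set $U\subseteq V$ together with labels from $[q]$ on some of the edges that leave $U$. It defines a spin system on $G[U]$, in which a label $c$ on an edge $vw$, with $v\in U$ and $w\notin U$, multiplies the field of $v$ by $A_{vw}(\cdot,c)$. Unlabelled edges leaving $U$ have no effect.

Write $Z(I)$ for the total weight of this system and $\mu^I$ for its Gibbs distribution. Write $\lambda^I_v$ for the modified field of $v$, normalised to sum to $1$. In case (C), $\lambda_v^I$ is uniform on the colours that are not labels at $v$. We always have $Z(I)>0$: in case (S) the interactions are positive, and in case (C) we can colour greedily.

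If $vw$ is an unlabelled edge with $v\in U$ and $w\notin U$, then labelling it $c$ multiplies $Z(I)$ by $1-p(I,v,w,c)$, where
$$
p(I,v,w,c)=\sum_{s\in[q]}\mu^I_v(s)\,\bigl(1-A_{vw}(s,c)\bigr).
$$
In case (C) this is just $\mu_v^I(c)$.

Fix $v\in U$, and let $u_1,\dots,u_d$ be its neighbours in $U$. For $0\le i\le d$, obtain $I_i^c$ from $I$ by deleting $v$, discarding the labels at $v$, and labelling the edges $u_1v,\dots,u_iv$ with $c$. The instance $I_0=I_0^c$ does not depend on $c$. By telescoping,
$$
a(c):=\frac{Z(I_d^c)}{Z(I_0)}=\prod_{i=1}^d\bigl(1-p(I_{i-1}^c,u_i,v,c)\bigr).\tag{1}
$$

The weight in $I$ of a configuration with $\sigma_v=c$ is the modified field of $v$ at $c$, times the weight of the remaining spins in $I_d^c$. Hence, given $\sigma_v=c$, the remaining spins have law $\mu^{I_d^c}$. Also,
$$
\mu_v^I(c)=\frac{\lambda_v^I(c)\,a(c)}{\bar a},\qquad\text{where}\quad\bar a=\sum_{s\in[q]}\lambda_v^I(s)\,a(s).\tag{2}
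$$

## 3. The algorithm

Put
$$
\varepsilon=\frac1{2\Delta},\qquad\theta=(1-\varepsilon)^d\ \ge\ 1-\varepsilon d\ \ge\ \frac12 .
$$
The quantities $d,u_i,a,\bar a,\theta$ always refer to the current pair $(I,v)$. There are three procedures, and every random choice is fresh. The procedure Coin is meant to return $1$ with probability $p/\varepsilon$, so that Test needs to call it only with probability $\varepsilon$.

> **Test**$(I,v,c)$
>
> 1. For $i=1,\dots,d$: with probability $\varepsilon$, call Coin$(I_{i-1}^c,u_i,v,c)$. If the call is made and returns $1$, stop and *reject*.
> 2. *Accept*.

A test is **quiet** if it makes no call to Coin. This has probability exactly $\theta$, whatever $c$ is, and a quiet test always accepts.

> **Sample**$(I,v)$
>
> Repeatedly draw $c\sim\lambda_v^I$ and run Test$(I,v,c)$, until a test accepts. Return the last $c$.

A run of Sample **ends quietly** if its last test is quiet.

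> **Coin**$(I,v,w,c)$, where $v\in U$, $w\notin U$ and the edge $vw$ is unlabelled
>
> *Case (S).* Let $s=$ Sample$(I,v)$. Return $1$ with probability $(1-A_{vw}(s,c))/\varepsilon$, and $0$ otherwise.
>
> *Case (C).* Let $\kappa=\lambda_v^I(c)/(\varepsilon\theta)$. With probability $1-\kappa$, return $0$. Otherwise run Test$(I,v,c)$ and, independently, Sample$(I,v)$. Return $1$ if the former accepts and the latter ends quietly, and $0$ otherwise.

The local sampler starts from the instance $I$ with $U=V$. For each $v\in\Lambda$ in turn, it outputs $X_v=$ Sample$(I,v)$ and replaces $I$ by $I_d^{X_v}$.

## 4. Proof of the theorem

In case (S), the probability used by Coin lies in $[0,1]$ by hypothesis. The first lemma shows the same in case (C).

**Lemma 1.** *In every call to Coin we have $1/\theta\le5/3$. In case (C) we also have $\kappa\le5/6$.*

*Proof.* Let $k$ be the number of labelled edges at $v$. The edge $vw$ leaves $U$ and is unlabelled, so $k+d\le\Delta-1$. Therefore
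$$
\frac1\theta\le(1-\varepsilon)^{-(k+d)}\le\Bigl(1+\frac1{2\Delta-1}\Bigr)^{\Delta-1}\le e^{1/2}<\frac53 .
$$
In case (C), the number of colours that are not labels at $v$ is at least
$$
q-k=q\prod_{j=0}^{k-1}\Bigl(1-\frac1{q-j}\Bigr)\ge q(1-\varepsilon)^k,
$$
because $q-j\ge q-\Delta\ge1/\varepsilon$. Hence
$$
\kappa\le\frac{(1-\varepsilon)^{-(k+d)}}{\varepsilon q}\le\frac53\cdot\frac12=\frac56.\qquad\square
$$

**Lemma 2 (correctness).** *All three procedures halt almost surely, and:*

1. *Test$(I,v,c)$ accepts with probability $a(c)$.*
2. *Sample$(I,v)$ returns a spin with law $\mu_v^I$, and ends quietly with probability $\theta/\bar a$.*
3. *Coin$(I,v,w,c)$ returns $1$ with probability $p(I,v,w,c)/\varepsilon$.*

*Proof.* We use induction on $|U|$. Test calls Coin only on instances with one vertex fewer, and makes no calls if $|U|=1$. So step $i$ of Test, if reached, halts almost surely and rejects with probability $p(I_{i-1}^c,u_i,v,c)$. Claim 1 follows from (1).

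The rounds of Sample are independent and identically distributed. A round draws and accepts $c$ with probability $\lambda_v^I(c)a(c)$. It is quiet, and hence accepts, with probability $\theta$. Its total acceptance probability is therefore $\bar a\ge\theta\ge1/2$. So Sample halts almost surely, and its last round is distributed as a single round conditioned on acceptance. With (2), this gives claim 2.

In case (S), claim 3 follows from claim 2 and the definition of $p$. In case (C), claims 1 and 2 show that Coin returns $1$ with probability
$$
\frac{\lambda_v^I(c)}{\varepsilon\theta}\cdot a(c)\cdot\frac{\theta}{\bar a}=\frac{\mu_v^I(c)}{\varepsilon}.\qquad\square
$$

The *children* of a run of a procedure are the calls to Coin made by its own tests. Calls nested inside those calls are not counted.

**Lemma 3 (branching).** *The expected number of children is at most $1$ for Sample, and at most $35/36$ for Coin.*

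*Proof.* Test has at most $\varepsilon d\le1/2$ children in expectation.

Consider Sample at its start, or just after a child has returned. Whatever has happened so far, it finishes without another child with probability at least $\theta$. Indeed, at the start or after an answer $1$, it suffices that the next test is quiet. After an answer $0$, it suffices that the rest of the current test makes no call. So the expected number of children of Sample is at most
$$
\sum_{j\ge1}(1-\theta)^j=\frac1\theta-1\le1 .
$$

Inside Coin, Lemma 1 improves this bound to $2/3$. Hence the expected number of children of Coin is at most $2/3$ in case (S), and at most
$$
\frac56\Bigl(\frac12+\frac23\Bigr)=\frac{35}{36}
$$
in case (C). $\square$

**Proof of the theorem.** By Section 2, replacing $I$ by $I_d^{X_v}$ conditions on $\sigma_v=X_v$. So Lemma 2 and the chain rule show that the output has law $\mu_\Lambda$.

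For the running time, we first bound the work that a procedure does outside its children.

- The current instance is stored in a dictionary of deleted vertices and edge labels, initially empty. A test makes $O(\Delta)$ changes and undoes them before returning. Passing to $I_d^{X_v}$ also takes $O(\Delta)$ changes.
- To draw from $\lambda_v^I$, repeatedly draw $s\sim\lambda_v$ and keep it with probability equal to the product of the label factors at $s$. An attempt costs $O(\Delta+\tau)$. It succeeds with probability at least $(1-\varepsilon)^\Delta\ge1/2$ in case (S), and at least $1-\Delta/q\ge1/2$ in case (C).
- Computing $\theta$ and $\kappa$ takes expected time $O(\Delta)$, by counting the neighbours of $v$ in $U$ and the distinct labels at $v$.
- Sample has $1/\bar a\le2$ rounds in expectation.

So each procedure does expected work at most some $W=O(\Delta+\tau)$ outside its children.

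We claim that every call to Coin takes total expected time at most $36W$, again by induction on $|U|$. Each child has a smaller instance and uses fresh randomness. Its expected time, given everything that happened before it was called, is therefore at most $36W$. By Lemma 3, the total is at most
$$
W+\tfrac{35}{36}\cdot36W=36W .
$$
In the same way, Sample takes expected time at most $W+36W$. The local sampler runs it $|\Lambda|$ times. $\blacksquare$

## 5. Consequences and remarks

The applications to inference [LWY, Theorems 1.6 and 1.7] also follow, with a better running time.

**Corollary.** *Assume (S) or (C). Let $\sigma\in[q]^\Lambda$ satisfy $\mu_\Lambda(\sigma)>0$, let $v\notin\Lambda$, and let $\eta,\gamma\in(0,1)$. With probability at least $1-\gamma$, all $q$ conditional probabilities $\mu_v(c\mid\sigma)$ can be estimated within a factor $1\pm\eta$, in expected time*
$$
O\bigl(\Delta|\Lambda|+q(\Delta+\tau)\,\eta^{-2}\log(2q/\gamma)\bigr).
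$$

*Proof.* Form $I$ by deleting $\Lambda$ and labelling the edges out of $\Lambda$ according to $\sigma$. Then $\mu_v^I=\mu_v(\cdot\mid\sigma)$. For each $c$, Test$(I,v,c)$ takes expected time $O(\Delta+\tau)$ and accepts with probability $a(c)\ge\theta\ge1/2$.

By Hoeffding's inequality and a union bound, $O(\eta^{-2}\log(2q/\gamma))$ runs for each $c$ estimate every $a(c)$ within a factor $1\pm\eta/3$, with probability at least $1-\gamma$. Compute $\lambda_v^I$ exactly, in time $O(q\Delta)$, and substitute the estimates into (2). The result has relative error at most $\eta$. $\square$

**A smaller constant.** The constant $4$ was chosen for easy arithmetic. The same proof works in case (C) for $q\ge3.53\Delta$, with $\varepsilon=0.44/\Delta$. We still have $q-\Delta\ge1/\varepsilon$. In Lemma 1,
$$
(1-\varepsilon)^{-(\Delta-1)}\le e^{0.44}<1.553<\varepsilon q,
$$
so $\kappa<1$. In Lemma 3, Coin then has at most $0.44+0.553=0.993$ children in expectation, and $36W$ becomes $143W$. Taking $\Lambda=V$ gives a perfect global sampler with expected time $O(\Delta|V|)$, in a slightly larger range than [BH].

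**Online queries.** The vertices of $\Lambda$ may arrive one at a time and may depend on earlier answers. The answers are consistent because the sampler remembers them. We do not claim that separate runs sharing only a random seed give consistent answers. That property is not part of the theorems of [LWY] proved here.

## References

- **[AJ]** K. Anand and M. Jerrum. Perfect sampling in infinite spin systems via strong spatial mixing. *SIAM J. Comput.* 51(4):1280–1295, 2022.
- **[BH]** K. Bhandari and M. Huber. Proper colorings of a graph in linear time using a number of colors linear in the maximum degree of the graph. arXiv:2512.24522.
- **[CCLZ]** X. Chen, Z. Chen, K. Liu and X. Zhang. Subquadratic counting via perfect marginal sampling. arXiv:2604.02235.
- **[DHKN]** S. Dughmi, J. Hartline, R. Kleinberg and R. Niazadeh. Bernoulli factories and black-box reductions in mechanism design. *STOC* 2017.
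- **[DLYZ]** T. Ding, H. Liu, Y. Yin and C. Zhou. Tight bounds for sampling $q$-colorings via coupling from the past. *ICALP* 2026. arXiv:2511.04982.
- **[FGWWY]** W. Feng, H. Guo, C. Wang, J. Wang and Y. Yin. Towards derandomising Markov chain Monte Carlo. *FOCS* 2023.
- **[FYYZ]** W. Feng, X. Yang, Y. Yu and Y. Zhang. Learning $\mathsf{AC}^0$ under locally sampleable graphical models. arXiv:2607.08303.
- **[GK]** D. Gamarnik and D. Katz. Correlation decay and deterministic FPTAS for counting colorings of a graph. *J. Discrete Algorithms* 12:29–47, 2012.
- **[LWY]** H. Liu, C. Wang and Y. Yin. Local Gibbs sampling beyond local uniformity. arXiv:2502.10795.
- **[W]** D. Weitz. Counting independent sets up to the tree threshold. *STOC* 2006.
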